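\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2(\mathbb{C})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Quadratic foliations and pencils of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau and D\'eserti showed that the involution exchanging the two points
where a line touches a quadratic foliation is the Geiser involution of the
seven singular points, when these are in general position. We prove this in
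four sentences: once the line is taken as a coordinate line, two coefficients
of the foliation are cubics meeting exactly in the nine points concerned. We
also show, by linear algebra, that the foliation exists and is unique.

\smallskip
\noindent\textit{Mathematics Subject Classification. --- 14E07, 37F75.}
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note gives a direct proof that two constructions of a
birational involution of the plane agree. Both start from seven points in
general position. The first sends a point $m$ to the ninth base point of the
pencil of cubics through $m$ and the seven points; this is the Geiser
involution $\I_G$. The second uses the quadratic foliation $\F$ singular at the
seven points: the tangent line to $\F$ at $m$ touches $\F$ at one more point,
$\I_\F(m)$. The equality $\I_\F=\I_G$ is the main theorem of Cerveau and
D\'eserti in~\cite{CD}.

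\medskip

\noindent Their proof, which is already short, goes from the pencil to the
line. It identifies the net of cubics through the seven points with the span of
the three coefficients of the $1$-form defining $\F$. It then takes the ninth
base point $m'$, whose existence rests on B\'ezout's theorem, and notes that
$m$ and $m'$ determine the same pencil. By duality the values of the $1$-form
at $m$ and $m'$ are proportional, and Euler's identity identifies their common
kernel with the line $(mm')$. The same geometry appears elsewhere without
foliations. Vall\`es \cite[\S4.1]{Va}, who refers to Bateman, starts from a
minimal free resolution of the ideal of the seven points, and obtains each pair
$\{m,\I_G(m)\}$ as the intersection of a line and a conic; see also
\cite[\S\S2,\,7]{OS}. Beorchia, Gallet and Logar \cite[Lemma~1.5]{BGL} make the
corresponding computation for the eigenpoints of a cubic form, starting from
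the determinantal equations of these points.

\medskip

\noindent We go from the line to the pencil. In coordinates adapted to the
line, two generators of the pencil and all their common zeros can be read off
the $1$-form (\S\ref{main}). There is then no need to generate the whole net,
to resolve its ideal, or to compare two pencils. B\'ezout's theorem is not used
either: the existence of the ninth base point comes out of the proof. The
observation we use is itself classical. Our two cubics are polar curves of $\F$
(see \cite{CO,Mo}), and intersecting two polars is the familiar way to obtain
Darboux's count of the singular points of a foliation~\cite{Da}. Our
contribution is to point out that this observation alone proves the theorem.

\medskip

\noindent So that no work is left to references, we also prove what the
statement takes for granted. This includes the existence and uniqueness of $\F$
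(\S\ref{exist}), for which \cite{CD} refers to \cite{GMK}, and the rationality
of $\I_\F$ (\S\ref{formula}). Neither subsection is used in the proof of the
equality.

\section{Definitions and notation}

\subsection{Foliations}

A \textsl{quadratic foliation} $\F$ of $\PP$ is given, up to a constant factor,
by a $1$-form $\omega=u\,\mathrm{d}x+v\,\mathrm{d}y+w\,\mathrm{d}z$ whose
coefficients are cubic forms with no common factor, subject to Euler's identity
\begin{equation}\label{euler}
xu+yv+zw=0.
\end{equation}
Linear changes of coordinates preserve this description. The common zeros of
$u$, $v$, $w$ are the \textsl{singular points}. At any other point $p$, the
tangent line to the leaf is
\begin{equation}\label{tangent}
\T_p=\{u(p)\,x+v(p)\,y+w(p)\,z=0\};
\end{equation}
it contains $p$ by \eqref{euler}. The \textsl{tangency points} of a line $\D$
are the nonsingular points $p$ with $\T_p=\D$.

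Setting $z=0$ in \eqref{euler} shows that $u(x,y,0)=yq$ and $v(x,y,0)=-xq$ for
a quadratic form $q(x,y)$. Hence there are quadratic forms $a$, $b$ with
\begin{equation}\label{normal}
u=yq+za,\qquad v=-xq+zb,\qquad w=-xa-yb.
\end{equation}
In the same way, the restriction of $\omega$ to $z=\lambda x+\mu y$ is
$q_{\lambda,\mu}(x,y)\,(y\,\mathrm{d}x-x\,\mathrm{d}y)$, where the quadratic
form $q_{\lambda,\mu}$ depends polynomially on $(\lambda,\mu)$ and $q_{0,0}=q$.
The zeros of $q_{\lambda,\mu}$ are the tangency points of this line, together
with the singular points lying on it.

\subsection{Points in general position}\label{points}

Throughout, $Z=\{p_1,\ldots,p_7\}$ is a set of seven points in \textsl{general
position}: no line contains three of them and no conic contains six. The conics
through four of the points form a pencil spanned by two pairs of lines, so two
distinct such conics meet in those four points only. In particular, five of the
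points lie on exactly one conic. We write $\D_{ij}$ for the line $(p_ip_j)$ and
$\Co_{ij}$ for the conic through the five other points.

Let $E_d$ be the space of forms of degree $d$ vanishing on $Z$. Any six of the
points lie on three lines that miss the seventh. So $Z$ imposes seven
independent conditions in each degree $d\geq3$, and
\begin{equation}\label{dim}
\dim E_3=10-7=3,\qquad \dim E_4=15-7=8.
\end{equation}

\section{Quadratic foliations and Geiser involutions}

\subsection{Construction of the two involutions}\label{constr}

By \eqref{dim}, the cubics through $Z$ and a generic point $m$ form a pencil
$L_m$. The \textsl{Geiser involution} $\I_G$ sends $m$ to the ninth base point
of $L_m$.

Let $\F$ be a quadratic foliation with singular locus $Z$. A generic line has
exactly two tangency points. This is standard, and can be checked as follows.
Take $\D_{12}=\{z=0\}$. If $q$ were zero in \eqref{normal}, then $a$ and $b$
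would vanish at $p_3,\ldots,p_7$, and the equation of $\Co_{12}$ would divide
$u$, $v$ and $w$. So $q$ is nonzero, with the two distinct zeros $p_1$ and
$p_2$. The discriminant of $q_{\lambda,\mu}$ is therefore not identically zero,
and the claim follows since a generic line misses $Z$.

The points $m$ whose tangent line $\T_m$ is generic in this sense form a
nonempty Zariski open set. For such $m$, let $\I_\F(m)$ be the other tangency
point of $\T_m$. This defines the \textsl{involution associated with} $\F$.

\subsection{Generic quadratic foliations}\label{main}

\begin{thm}[\cite{CD}]\label{geiser}
Let $p_1,\ldots,p_7\in\PP$ be in general position, and let $\F$ be the
quadratic foliation with singular locus $\{p_1,\ldots,p_7\}$. Then $\I_\F$ is
the Geiser involution $\I_G$ of these seven points.
\end{thm}

\begin{cor}[\cite{CD}]\label{generic}
For a generic quadratic foliation $\F$, the map $\I_\F$ is a Geiser involution.
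\end{cor}

\begin{proof}[Proof of Theorem \ref{geiser}]
Let $m$ be a generic point, and choose coordinates in which $\T_m$ is the line
$z=0$. By \eqref{tangent}, the equations $u(p)=v(p)=0$ say precisely that
either $p$ is singular (if $w(p)=0$) or $\T_p$ is the line $z=0$ (if
$w(p)\neq0$). So the cubics $u=0$ and $v=0$ meet exactly in the nine distinct
points
\[
p_1,\ \ldots,\ p_7,\ m,\ \I_\F(m).
\]
Having finitely many common zeros, $u$ and $v$ are linearly independent, so
they span the pencil $L_m$, whose ninth base point is therefore $\I_\F(m)$.
\end{proof}

\subsection{The foliation determined by seven points}\label{exist}

The next statement justifies the words ``the quadratic foliation'' in the
theorem, and yields the corollary.

\begin{pro}\label{unique}
Up to a constant factor, exactly one nonzero triple $(u,v,w)\in E_3^{\,3}$
satisfies \eqref{euler}. Its common zeros are the points of $Z$ and no others.
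In particular, there is exactly one quadratic foliation with singular locus
$Z$.
\end{pro}

\begin{proof}
Let $N$ be the kernel of the linear map
\[
E_3^{\,3}\longrightarrow E_4,\qquad (u,v,w)\longmapsto xu+yv+zw.
\]
By \eqref{dim} these spaces have dimensions $9$ and $8$, so $N\neq0$.

Every nonzero $(u,v,w)\in N$ is a basis of $E_3$. Otherwise the $1$-form
$\omega$ would annihilate a nonzero constant vector field, which we may take to
be $\partial/\partial z$. Then $w=0$, and \eqref{euler} gives $(u,v)=(yg,-xg)$
with $g$ a nonzero quadratic form. The conic $g=0$ would contain every point of
$Z$ other than $(0:0:1)$, hence at least six of them.

The determinant with respect to a fixed basis of $E_3$ is thus a cubic form on
$N$ that vanishes only at the origin. Over $\mathbb{C}$ this forces $\dim N=1$.

It remains to find, for each $m\notin Z$, a cubic through $Z$ that misses $m$.
At most one line $\D_{1j}$ contains $m$, so after renumbering
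$m\notin\D_{12}\cup\D_{13}$. The conics $\Co_{12}$ and $\Co_{13}$ are distinct,
since no conic contains $p_2,\ldots,p_7$; hence they meet only in
$p_4,\ldots,p_7$. So one of the cubics $\D_{12}\cup\Co_{12}$ and
$\D_{13}\cup\Co_{13}$ misses $m$.
\end{proof}

\begin{rem}
The proposition is known; see \cite{GMK,CO} and \cite[Theorem~5.1]{ASS}. The
step from $w=0$ to six points on a conic is the one made in
\cite[Proposition~2.1]{OS}. There the linear relation comes from the
Hilbert--Burch theorem, for which we have substituted the inequality $9>8$. The
use of reducible cubics in the last step is classical.
\end{rem}

\begin{proof}[Proof of Corollary \ref{generic}]
The triples of cubic forms satisfying \eqref{euler} form a vector space of
dimension $30-15$, so the quadratic foliations form an open subset of
$\mathbb{P}^{14}(\mathbb{C})$. Let $V$ be the $14$-dimensional variety of
$7$-tuples in general position. Let
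$\Gamma\subset V\times\mathbb{P}^{14}(\mathbb{C})$ be the closed subset where
$\omega$ vanishes at the seven points. By Proposition~\ref{unique}, $\Gamma$
maps onto $V$, and its projection to $\mathbb{P}^{14}(\mathbb{C})$ has finite
fibres. The image of this projection is constructible of dimension $14$, so it
contains a dense open set. Theorem~\ref{geiser} applies to every foliation in
that set.
\end{proof}

\subsection{An explicit expression}\label{formula}

We finish by writing the construction of \cite[\S3.1]{CD} in homogeneous
coordinates, which shows that $\I_\F$ is rational. By \eqref{normal}, the
quadratic map $Q=(b,-a,q)$ of $\mathbb{C}^3$ satisfies
$\omega_m=\det(m,Q(m),\,\cdot\,)$. So $\T_m$ is spanned by $m$ and $Q(m)$. Put
\[
H(m)=\det\big(m,\,Q(m),\,\mathrm{d}Q_m(Q(m))\big),\qquad
K(m)=\det\big(m,\,Q(m),\,Q(Q(m))\big).
\]
For generic $m$, the point $n=s\,m+t\,Q(m)$ is a tangency point of $\T_m$
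exactly when $\det(m,Q(m),Q(n))=0$. Since
\[
Q(n)=s^2\,Q(m)+st\,\mathrm{d}Q_m(Q(m))+t^2\,Q(Q(m)),
\]
this condition reads $t\,\big(sH(m)+tK(m)\big)=0$. The root $t=0$ gives $m$,
and the other root gives
\begin{equation}\label{closed}
\I_\F(m)=K(m)\,m-H(m)\,Q(m).
\end{equation}

\begin{eg}
Jouanolou's quadratic foliation corresponds to $Q=(y^2,z^2,x^2)$. Here
\begin{align*}
H&=2\,(3x^2y^2z^2-xy^5-yz^5-zx^5),\\
K&=x^4y^2z+y^4z^2x+z^4x^2y-x^7-y^7-z^7,
\end{align*}
and \eqref{closed} gives $(xK-y^2H:yK-z^2H:zK-x^2H)$. This is the involution
written out in \cite[\S3.5]{CD}.
\end{eg}

\section{Conclusion}

\noindent The observation behind Theorem~\ref{geiser} holds in every degree:
the common zeros of $u$ and $v$ are the singular points and the tangency points
of the line $z=0$. In degree $2$ it amounts to Geiser's construction. Cerveau
and D\'eserti also attach a foliation of degree $8$ to a Bertini involution,
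and ask which foliations arise in this way. Can these be recognized from their
polar curves?

\end{document}
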